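# Tight Error Exponent Bounds for the Gaussian Channel with Bounded Long-Memory Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atar and Merhav bounded the error exponent of a unit-variance Gaussian channel with signal power $S$ and interference of amplitude $\Gamma$, where the interference may depend on the whole codeword and on all past outputs. We give new bounds under the same hypotheses. At low and at high rates they are strictly smaller than that bound, even if the true Gaussian reliability function is inserted in it, and they also improve on the sphere-packing bound for feedback. In three regimes we determine the best possible bound. At rate zero it is $S/4+\Gamma\sqrt{S/3}+\Gamma^2/2$ whenever $\Gamma^2\le S$. Above the critical rate we determine it for every $S$ when $\Gamma$ is small enough, and in closed form on an explicit range of low signal-to-noise ratios.

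## 1 Introduction

Converse bounds on error exponents are often proved by comparing a channel with a simpler one. Atar and Merhav [1] used the logarithmic probability comparison bound (LPCB) of [2] to make such a comparison for the channel

$$Y_t=X_t+g_t(X^n,Y^{t-1})+Z_t,\qquad |g_t|\le\Gamma_t,\qquad \sum_{t=1}^n\Gamma_t^2\le n\Gamma^2. \tag{1}$$

Here the $Z_t$ are i.i.d. standard normal, the $\Gamma_t$ are constants, and the measurable functions $g_t$ are otherwise arbitrary. For codewords of energy at most $nS$, their Theorem 4.1 bounds the exponent of any code and decoder by

$$E_{\rm AM}(R)=\inf_{\alpha>1,\ s>1-1/\alpha}\left\{\frac{\alpha\bar E(R,sS)}{\alpha-1}+\frac{\alpha\ln s-\ln[1+\alpha(s-1)]}{2(\alpha-1)}+\frac{\alpha s\Gamma^2}{2[1+\alpha(s-1)]}\right\}, \tag{2}$$

where $\bar E(R,v)$ is the straight-line bound [3], [4] for the Gaussian channel with power $v$.

The literature offers two ways to sharpen (2). First, $\bar E$ may be replaced by any upper bound on the Gaussian reliability function, such as those of [5], [6]. Second, $X_t+g_t$ is a feedback encoder with energy at most $nA^2$, where

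$$A=\sqrt S+\Gamma .$$

Pinsker's result [7] therefore bounds the exponent by Shannon's sphere-packing exponent $E_{\rm sp}(R,A^2)$. We know of no better bounds for (1). Related work treats feedback under a peak constraint [8] and feedback over discrete channels [9], [10].

Our aim is to find the smallest function that can replace (2). The contributions are the following.

- A single-letter converse that is strictly below (2) at high rates, for every valid $\bar E$, and strictly below $E_{\rm sp}(R,A^2)$ wherever that is positive. It vanishes exactly at the largest capacity in the class (1).
- An explicit converse that is strictly below (2) at low rates, with a matching construction at rate zero for $\Gamma^2\le S$.
- The exact exponent above the critical rate, for weak interference at any signal power and for an explicit range of very noisy channels.

Section 2 develops the divergence estimates. Section 3 states and discusses the results, whose longer proofs are in the appendix.

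*Notation.* We assume $S,\Gamma>0$. For noise variance $\sigma^2$, replace them by $S/\sigma^2$ and $\Gamma/\sigma$. The standard normal density is $\phi$, $W_u(y)=\phi(y-u)$, and $D$ is the Kullback–Leibler divergence. For $\rho>0$ we always write $r=1+\rho$ and $c=\rho/(2r)$.

## 2 Tilted measures and a worst-case divergence

For a density $q$, let

$$\psi_q(u)=-r\ln\int W_u^{1/r}q^{\rho/r}\,dy=\min_V\,[D(V\|W_u)+\rho D(V\|q)].$$

The minimizer is $T_u\propto W_u^{1/r}q^{\rho/r}$. For a probability measure $p$ and a function $k$, let

$$f(y)=\int e^{k(u)/r}W_u(y)^{1/r}p(du),\qquad J(p,k)=\int f^r\,dy,\qquad q_{p,k}=f^r/J(p,k).$$

By Fubini's theorem and then Jensen's inequality,

$$-\ln J(p,k)-r\ln\int q_{p,k}^{1/r}q^{\rho/r}\,dy=-r\ln\int e^{(k-\psi_q)/r}dp\le\int(\psi_q-k)\,dp. \tag{3}$$

The term $-r\ln\int q_{p,k}^{1/r}q^{\rho/r}$ is nonnegative by Hölder's inequality.

**Gaussian measures.** For $0<\ell\le1$, let $q_\ell=\mathcal N(0,r/\ell-\rho)$. Gaussian integration gives

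$$\psi_{q_\ell}(u)=c\ell u^2+\Phi(\ell),\qquad \Phi(\ell)=c\int_\ell^1 s(z)\,dz,\qquad s(z)=\frac{r^2(1-z)}{z(r-\rho z)}. \tag{4}$$

If $p=\mathcal N(0,s(\ell))$ and $k(u)=c\ell u^2$, then $q_{p,k}=q_\ell$ and $-\ln J(p,k)=\Phi(\ell)$.

Gallager's function for power $v$ is $G(\rho,v)=\min_\ell[c\ell v+\Phi(\ell)]$. The minimum is attained at the solution $\ell(v)$ of $s(\ell)=v$, so $\partial_vG=c\ell(v)$. The ratio $G/c$ extends smoothly to $\rho=0$. The function $G$ is concave in $\rho$, and

$$E_{\rm sp}(R,v)=\sup_{\rho>0}[G(\rho,v)-\rho R]$$

equals the Gaussian reliability function for $R\ge R_{\rm cr}(v):=\partial_\rho G(1,v)$; see [3] and [11, Ch. 7].

**Convex tilts.** Suppose $q=\phi e^h$ with $h$ smooth and convex. Then

$$q(y+z)\ge q(y)\exp\{z(\ln q)'(y)-z^2/2\}. \tag{5}$$

Integrating over $z$ gives $[(\ln q)'(y)]^2\le-\ln(2\pi q(y)^2)$. Hence $q\le1$. Using (5) at $y=0$ also gives $|h'(y)|\le K(1+|y|)$, where $K$ depends only on a lower bound for $q(0)$. Differentiation and integration by parts now give

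$$\psi_q'(u)=u-\mathbf E_{T_u}Y=-\rho\,\mathbf E_{T_u}(\ln q)'(Y)=2c\,[u-\mathbf E_{T_u}h'(Y)], \tag{6}$$

$$\psi_q''(u)=2c\,[1-r^{-1}\mathrm{Cov}_{T_u}(Y,h'(Y))]\le2c. \tag{7}$$

**The worst-case divergence.** The reference channel in [1] is Gaussian and ignores $g_t$. We let it respond to $g_t$ and, in the manner of Haroutunian [9], charge it for the worst value. Define

$$\Psi_q(x,\gamma)=\inf_{\{V_g\}}\Big[\sup_{|g|\le\gamma}D(V_g\|W_{x+g})+\rho\sup_{|g|\le\gamma}D(V_g\|q)\Big],$$

where the infimum is over families of probability measures indexed by $g$.

**Lemma 2.1.**

(a) If $q$ is even and unimodal, then $\Psi_q(x,\gamma)\le\psi_q(|x|+\gamma)$.

(b) If $q=\phi e^h$ with $h$ smooth and convex, then
$$\Psi_q(x,\gamma)\le\max_{|g|\le\gamma}[\psi_q(x+g)+c(\gamma^2-g^2)].$$

*Proof.* (a) For $a>0$,

$$\int\min(W_u,aq)\,dy=\int_0^\infty|\{W_u>z\}\cap\{aq>z\}|\,dz.$$

The two sets are intervals centered at $u$ and at $0$, so this quantity is nonincreasing in $|u|$. Blackwell's theorem for dichotomies [12] says that such an ordering for all $a$ is realized by a Markov kernel. Thus, for each $|g|\le\gamma$, some kernel fixes $q$ and maps $W_{|x|+\gamma}$ to $W_{x+g}$. Let $V_g$ be the image of $T_{|x|+\gamma}$ under that kernel, and apply the data processing inequality to both divergences.

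(b) Let $g^*$ attain the maximum, and put $u=x+g^*$. For $g=g^*+z$, let $V_g$ be $T_u$ translated by $z/r$. With $\Delta=z\psi_q'(u)+cz^2$, equations (5) and (6) give

$$D(V_g\|W_{u+z})=D(T_u\|W_u)+\frac\rho r\Delta,\qquad \rho D(V_g\|q)\le\rho D(T_u\|q)+\frac1r\Delta .$$

Optimality of $g^*$ gives $z[\psi_q'(u)-2cg^*]\le0$. Hence $\Delta\le c(g^2-g^{*2})\le c(\gamma^2-g^{*2})$, and the claim follows. ∎

## 3 Applications to the channel with interference

### 3.1 General bounds

Let $P_e$ be the average error probability. Define $\mathcal E(R)$ as the supremum of $\limsup_n(-\frac1n\ln P_e)$ over all channels (1), all codes with at least $e^{nR}$ codewords of energy at most $nS$, and all decoders. Thus $\mathcal E$ is the best bound that the hypotheses of [1, Theorem 4.1] allow.

For the upper bounds, set

$$F_U(\rho)=\inf_{\lambda,\nu\ge0}\ \sup_{\gamma\ge0}\ \inf_q\ \sup_x\,\big[\Psi_q(x,\gamma)+\lambda(S-x^2)+\nu(\Gamma^2-\gamma^2)\big],$$

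$$E_U(R)=\sup_{\rho>0}[F_U(\rho)-\rho R],\qquad E_0(v)=\frac v4+\Gamma\sqrt{\frac v3}+\frac{\Gamma^2}2,$$

where $q$ ranges over probability measures on $\mathbb R$.

For the lower bound, let $b_\gamma(u)=(|u|-\gamma)_+^2$. A *mixture* is a finite list of weights $\theta_j$ summing to one, amplitudes $\gamma_j\ge0$, and finitely supported laws $p_j$, such that

$$\sum_j\theta_j\gamma_j^2\le\Gamma^2,\qquad \sum_j\theta_j\int b_{\gamma_j}\,dp_j\le S.$$

Taking the supremum over mixtures and functions $k_j$, set

$$F_L(\rho)=\sup\sum_j\theta_j\Big[\int k_j\,dp_j-\ln J(p_j,k_j)\Big],\qquad E_L(R)=\sup_{0<\rho\le1}[F_L(\rho)-\rho R].$$

Finally, let $C^*=\sup\sum_j\theta_jI(p_j)$ over mixtures, where $I(p)$ is the mutual information across $W$.

**Theorem 3.1.** For every $R>0$,

$$E_L(R)\le\mathcal E(R)\le\min\{E_U(R),\,E_0(Se^{-2R})\}.$$

The lower bound needs only memoryless interference $g_t=g_t(x_t)$. Both $E_L(R)$ and $E_U(R)$ are positive if and only if $R<C^*$.

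The proof is in Appendix A.1. We next compare these bounds with the earlier ones.

**Proposition 3.1.** Let $\bar E$ in (2) be any upper bound on the Gaussian reliability function.

(a) $E_U(R)<E_{\rm sp}(R,A^2)$ for $0<R<\frac12\ln(1+A^2)$.

(b) $E_U(R)<E_{\rm AM}(R)$ for all $R\ge R_{\rm cr}(A^2)$.

(c) $E_0(Se^{-2R})<E_{\rm AM}(R)$ for all sufficiently small $R$.

*Proof.* (a) Put $\ell=\ell(A^2)$, $\kappa=c\ell$, $\lambda=\kappa A/\sqrt S$ and $\nu=\kappa A/\Gamma$, so that $\lambda S+\nu\Gamma^2=\kappa A^2$. For $x\ge0$,

$$\psi_{q_\ell}(x+\gamma)-\lambda x^2-\nu\gamma^2=\Phi(\ell)-\frac{\kappa(\Gamma x-\sqrt S\gamma)^2}{\Gamma\sqrt S}. \tag{8}$$

Fix $\gamma_1\ge0$. At $\gamma=\gamma_1$ the square vanishes only when $x+\gamma=u_1:=A\gamma_1/\Gamma$. The Gaussian $T_{u_1}$ has smaller variance than $q_\ell$. So there is an even smooth $\chi$, compactly supported away from $0$, with $\int\chi q_\ell=0<\int\chi T_{u_1}$.

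For small $\epsilon>0$, the density $q=q_\ell(1+\epsilon\chi)$ is even and unimodal, and uniformly in $u$,

$$\psi_q(u)=\psi_{q_\ell}(u)-\epsilon\rho\int\chi T_u+O(\epsilon^2).$$

With this $q$, the left side of (8) stays a fixed amount below $\Phi(\ell)$ for all $x\ge0$ and all $\gamma$ near $\gamma_1$. For large $\gamma$ use $q_{\ell/2}$, which gives at most $\Phi(\ell/2)-\nu\gamma^2/2$. Compactness and Lemma 2.1(a) yield

$$0\le F_U(\rho)<G(\rho,A^2)\le A^2/2. \tag{9}$$

By definition $F_U(\rho)$ is nondecreasing and $F_U(\rho)/\rho$ is nonincreasing, so $F_U$ is continuous. The set where $G(\rho,A^2)-\rho R$ is at least half its maximum is compact in $(0,\infty)$, and (a) follows.

(b) The divergence estimate behind (2) also holds for $g_t=\Gamma x_t/\sqrt S$. Indeed, given the codeword both measures are then Gaussian products, and $\sum g_t^2\le n\Gamma^2$. This is the Gaussian channel with power $A^2$, so $E_{\rm AM}(R)\ge E_{\rm sp}(R,A^2)$ for $R\ge R_{\rm cr}(A^2)$. Also $E_{\rm AM}\ge\Gamma^2/2$, whereas $E_U$ vanishes when $E_{\rm sp}(R,A^2)$ does. Now use (a).

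(c) The middle term in (2) is at least $D(\mathcal N(0,1/s)\|\mathcal N(0,1))$, so we may restrict $s$ to a compact subset of $(0,\infty)$. There the expurgated bound [3] gives $\bar E(R,sS)\ge(1-o(1))sS/4$ as $R\to0$. With $z=\alpha s/(\alpha-1)$,

$$\liminf_{R\to0}E_{\rm AM}(R)\ge\min_{z>1}\Big[\frac{zS}4+\frac{z\Gamma^2}{2(z-1)}\Big]=\frac S4+\Gamma\sqrt{\frac S2}+\frac{\Gamma^2}2>E_0(S).\qquad ∎$$

### 3.2 Rate zero

**Theorem 3.2.** If $\Gamma^2\le S$, then

$$\lim_{R\downarrow0}\mathcal E(R)=\frac S4+\Gamma\sqrt{\frac S3}+\frac{\Gamma^2}2 .$$

This value is approached by channels with $\Gamma_t\equiv\Gamma$.

The proof is in Appendix A.2. The code symbols are nearly uniform on an interval, and the interference separates the messages that are currently most likely.

Dependence on past outputs is essential. Without it the channel is Gaussian with power at most $A^2$, so the exponent is at most $A^2/4<E_0(S)$. For $S=\Gamma=1$, the zero-rate values are as follows.

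| Pinsker's bound | Bound (2) | Exact value | Best without output dependence |
|---|---|---|---|
| 2 | 1.457… | 1.327… | 1 |

### 3.3 Weak interference

**Theorem 3.3.** Fix $S$, $R_1>R_{\rm cr}(S)$ and $\epsilon>0$. There is $\Gamma_0>0$ such that, for all $\Gamma\le\Gamma_0$ and all $R\ge R_1$,

$$\mathcal E(R)=E_U(R)=E_L(R).$$

Moreover, with $A_\pm=\sqrt S+(\sqrt{2/\pi}\pm\epsilon)\Gamma$,

$$E_{\rm sp}(R,A_-^2)\le\mathcal E(R)\le E_{\rm sp}(R,A_+^2).$$

The proof is in Appendix A.3. The first assertion is an exact equality, valid all the way to capacity. It shows that memory in the interference gains nothing in this range. The second shows that the amplitude increment $\Gamma$ in the earlier bounds is too large by the factor $\sqrt{\pi/2}$ as $\Gamma\to0$.

### 3.4 Low signal-to-noise ratio

Gallager's function for equiprobable inputs $\pm a$ is

$$B(\rho,a)=\frac{a^2}2-\ln\int\phi(y)\cosh^r(ay/r)\,dy.$$

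**Theorem 3.4.** If $A^2\le\min\{1/6,\Gamma/A\}$, then for all $R>0$,

$$\mathcal E(R)\le\sup_{\rho>0}[B(\rho,A)-\rho R],$$

with equality for $R\ge\partial_\rho B(1,A)$.

The proof is in Appendix A.4. Atar and Merhav singled out coherent interference in the very noisy limit. The theorem shows that, with binary signaling, it is exactly optimal before any limit is taken.

**Remark 3.1.** Outside these three regimes we do not determine $\mathcal E(R)$ for $R<C^*$. At rates not covered by Proposition 3.1(b),(c), the bound (2) may be smaller than ours, and one should take the minimum. The constant $\Gamma_0$ comes from a compactness argument and is not explicit.

## A Appendix

### A.1 Proof of Theorem 3.1

**The bound $E_U$.** Fix $\epsilon\in(0,1)$ and $\delta\in(0,R/4)$. Put $R'=R-4\delta$ and take $E>E_U(R')$. Let $\rho_j=j\epsilon$ for $1\le j\le j_0$, where $E/\rho_{j_0}\le\delta$. For each $j$ there are multipliers $\lambda_j,\nu_j\ge0$ and measures $q^j_\gamma$, $V^j_{x,\gamma,g}$ such that

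$$d_j(x,\gamma)+\rho_ji_j(x,\gamma)\le E+\rho_jR'+\lambda_j(x^2-S)+\nu_j(\gamma^2-\Gamma^2),$$

where $d_j=\sup_gD(V^j_{x,\gamma,g}\|W_{x+g})$ and $i_j=\sup_gD(V^j_{x,\gamma,g}\|q^j_\gamma)$.

*Step 1: a subcode.* Let $K$ be large. For $|z|\le K$, let $\bar z$ be $z$ rounded toward zero to a multiple of $\epsilon$. For $|z|>K$, let $\bar z=0$. Given a codeword, let $D_j$ and $I_j$ be the time averages of $d_j(\bar x_t,\bar\Gamma_t)$ and $i_j(\bar x_t,\bar\Gamma_t)$. The constraints give

$$D_j+\rho_jI_j\le E+\rho_jR'.$$

In particular $I_{j_0}\le R'+\delta$. Let $j$ be the first index with $I_j\le R'+\delta$. If $j=1$, then $D_1\le E+\epsilon R$. Otherwise, some convex combination $(\bar D,\bar I)$ of $(D_{j-1},I_{j-1})$ and $(D_j,I_j)$ has $\bar I=R'+\delta$. It satisfies $\bar D+\rho_{j-1}\bar I\le E+\rho_jR'$, so again $\bar D\le E+\epsilon R$.

The $D_j$ and $I_j$ are bounded independently of $n$ and of the codeword. We may therefore draw the mixing weight from a fixed finite set and retain

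$$\bar D\le E+\epsilon(R+1),\qquad \bar I\le R-2\delta. \tag{A.1}$$

A fixed fraction of the messages share the same index and weight. Keep only those, and let $V_{x,\gamma,g}$ and $q_\gamma$ be the corresponding mixed measures. By joint convexity of $D$, their time-averaged divergences obey (A.1).

*Step 2: the reference channel.* Call $t$ *regular* if $|x_t|\le K$ and $\Gamma_t\le K$. Put $u_t=x_t+g_t$. Under $Q$, given the message and the past, draw $Y_t$ from $V_t=V_{\bar x_t,\bar\Gamma_t,\bar g_t}$ at regular times and from $W_{u_t}$ otherwise.

Let $L(y)=e^{-|y|}/2$, so that $D(W_u\|L)\le|u|+1$. The measures $(1-\beta)q_{\bar\Gamma_t}+\beta L$ do not depend on the message $m$. Comparison with their product gives

$$I_Q(m;Y^n)\le n(R-2\delta)-n\ln(1-\beta)+\mathbf E\sum_{t\text{ not regular}}\Big(|x_t|+\Gamma_t+1+\ln\frac1\beta\Big).$$

For fixed $\beta$, the energy constraints make the last sum $O(n/K)$. Choose $\beta$ and then $K$ so that the right side is at most $n(R-\delta)$. By Fano's inequality, the error probability of the subcode under $Q$ is at least $\delta/(2R)$ for large $n$.

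*Step 3: change of measure.* Given $m$,

$$\ln\frac{dQ_m}{dP_m}=\sum_{t\text{ regular}}\ln\frac{V_t(Y_t)}{W_{u_t}(Y_t)}.$$

At regular times $u_t'=\bar x_t+\bar g_t$ is within $2\epsilon$ of $u_t$. The mean of $V_t$ is within $\sqrt{2D(V_t\|W_{u_t'})}$ of $u_t'$. Hence

$$D(V_t\|W_{u_t})\le(1+2\epsilon)D(V_t\|W_{u_t'})+3\epsilon .$$

The $V_t$ come from a finite set of measures of finite divergence, and $|u_t|\le2K$. So the summands are uniformly integrable conditionally on the past. By truncation and Chebyshev's inequality, their sum is within $o(n)$ of the sum of their conditional means, in probability and uniformly in $m$.

With $E'=(1+2\epsilon)[E+\epsilon(R+1)]+4\epsilon$, it follows that

$$P_m(\text{error})\ge e^{-nE'}[Q_m(\text{error})-o(1)].$$

Thus $\mathcal E(R)\le E'$. Let $\epsilon\to0$, $E\downarrow E_U(R')$ and $\delta\to0$. The function $E_U$ is convex, and finite by (9), so it is continuous. This gives $\mathcal E(R)\le E_U(R)$.

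**The bound $E_0$.** We adapt the averaging over pairs used in [3], [4]. For messages $m\ne m'$, let $Q$ be the standard Gaussian measure centered at $(x_m+x_{m'})/2$, and put

$$\Delta_{mm'}=\frac12\sum_t\Big(\frac{|x_{mt}-x_{m't}|}2+\Gamma_t\Big)^2.$$

Integrating over $y_n,\dots,y_1$ in turn, as in [1], gives $\int Q^\alpha P_m^{1-\alpha}\le e^{\alpha(\alpha-1)\Delta_{mm'}}$ for $\alpha>1$. Hölder's inequality, which here is the LPCB, then gives

$$P_m(\mathcal A)\ge Q(\mathcal A)^{\alpha/(\alpha-1)}e^{-\alpha\Delta_{mm'}}$$

for every event $\mathcal A$, and likewise for $m'$. One of the two error events has $Q$-probability at least $1/2$.

Keep the messages whose error probability is at most $2P_e$; they are at least half of all messages. Let $v=Se^{-2(R-\delta)}$ with $0<\delta<R$. A ball of radius $a>1$ in $\mathbb R^n$ is covered by $a^ne^{o(n)}$ unit balls [13]. So some ball of radius $\sqrt{nv}$ contains $M'\to\infty$ of the kept codewords. The empirical variances $\sigma_t^2$ of their coordinates satisfy $\sum\sigma_t^2\le nv$.

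If $X,X'$ are i.i.d. with variance $\sigma^2$ and quantile function $\xi$, then Cauchy–Schwarz gives Plackett's inequality [14]:

$$\mathbf E|X-X'|=2\int_0^1(2z-1)\xi(z)\,dz\le\frac{2\sigma}{\sqrt3}.$$

The average of $\Delta_{mm'}$ over all ordered pairs in the ball is therefore at most

$$\sum_t\Big(\frac{\sigma_t^2}4+\frac{\Gamma_t\sigma_t}{\sqrt3}+\frac{\Gamma_t^2}2\Big)\le nE_0(v).$$

Some distinct pair has $\Delta_{mm'}\le nE_0(v)M'/(M'-1)$, whence $\mathcal E(R)\le\alpha E_0(v)$. Let $\alpha\downarrow1$ and $\delta\downarrow0$.

**The bound $E_L$.** Fix a mixture and functions $k_j$. After an arbitrarily small change, the weights are rational and both constraints are strict. Assign the indices $j$ to times periodically with frequencies $\theta_j$, in increasing order of $\gamma_j$ within each period. Set $\Gamma_t=\gamma_{j(t)}$.

Let $\Pi$ be uniform on the sequences $u^n$ that have, on the times of each index $j$, a fixed type within $O(1/n)$ of $p_j$ and with the same support. Then

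$$\Pi(u^n)\le e^{o(n)}\prod_tp_{j(t)}(u_t)\exp\Big\{\frac1r\Big[k_{j(t)}(u_t)-\int k_{j(t)}\,dp_{j(t)}\Big]\Big\}.$$

For $\rho\le1$, Gallager's bound [11, Theorem 5.6.1] provides a code of size $M$ with

$$P_e\le M^\rho\int\Big[\sum_{u^n}\Pi(u^n)\prod_tW_{u_t}(y_t)^{1/r}\Big]^rdy^n.$$

Substitution gives the exponent $\sum_j\theta_j[\int k_j\,dp_j-\ln J(p_j,k_j)]-\rho R$.

To realize $u_t$ on the channel (1), transmit

$$x_t=\eta u_t+(1-\eta)\,\mathrm{sgn}(u_t)(|u_t|-\Gamma_t)_+.$$

This map is invertible and $|u_t-x_t|\le\Gamma_t$, so $g_t=u_t-x_t$ is an admissible function of $x_t$. For small $\eta>0$ the energy constraint holds.

**The threshold $C^*$.** The derivative of $-\ln J(p,0)$ at $\rho=0$ is $I(p)$, so $E_L(R)>0$ for $R<C^*$.

Conversely, $C^*$ is finite, nondecreasing and concave in $(S,\Gamma^2)$. Let $(\lambda,\nu)$ be a supergradient. The minimax theorem [15, Theorem 2, at order one] states that

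$$\sup_p\Big[I(p)-\lambda\int b_\gamma\,dp\Big]=\min_q\sup_u\,[D(W_u\|q)-\lambda b_\gamma(u)]$$

whenever the left side, taken over finitely supported $p$, is finite. Here it is at most $C^*-\lambda S+\nu(\gamma^2-\Gamma^2)$. Since $b_\gamma(x+g)\le x^2$, the choice $V_g=W_{x+g}$ gives $F_U(\rho)\le\rho C^*$. Hence $E_U(R)=0$ for $R\ge C^*$. ∎

### A.2 Proof of Theorem 3.2

Only achievability remains. Using feedback to separate the leading messages is a classical idea [7], [16]. We track the leaders by a quadratically regularized maximum, a device taken from online learning [17].

Let $\mathcal W$ be the set of probability vectors on the $M$ messages with all entries at most $1/2$. Split $[-\sqrt{3S},\sqrt{3S}]$ into $d$ equal cells, and let $\mathcal X$ be the set of their midpoints. For a law $\mu$ on $\mathcal X$, put

$$H(\mu)=\max_{s:\mathcal X\to\{\pm1\}}\tfrac12\mathrm{Var}_\mu\big(x+\Gamma s(x)\big).$$

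**Lemma A.1.** Let $\Gamma^2\le S$, and let the $X_i$ be i.i.d. uniform on $\mathcal X$. Uniformly in $M$ and $w\in\mathcal W$,

$$\mathbf EH\Big(\sum_iw_i\delta_{X_i}\Big)\ge E_0(S)-O(d^{-1/2}).$$

*Proof.* By scaling take $S=1$, and order the weights so that $w_1\ge w_2\ge\cdots$. First let $X_i=\sqrt3\,\xi_i$, with $\xi_i$ uniform on $[-1,1]$. Put $s_i=\mathrm{sgn}(\xi_i-\zeta)$ and $U_i=X_i+\Gamma s_i$. We use either the threshold $\zeta=(\xi_1+\xi_2)/2$ (rule I) or $\zeta=2\xi_1/3$ (rule II). We claim that one of them satisfies

$$\mathbf E\,\mathrm{Var}_w(U)=\sum_{i<j}w_iw_j\,\mathbf E(U_i-U_j)^2\ge\frac12+\frac{2\Gamma}{\sqrt3}+\Gamma^2. \tag{A.2}$$

For a fixed rule, the left side minus the right side is concave in $\Gamma$, because $\mathrm{Var}_w(s)\le1$. At $\Gamma=0$ it equals $\frac12-\sum w_i^2\ge0$. So it suffices to treat $\Gamma=1$, where the right side is $\Theta/4$ with $\Theta=6+8/\sqrt3$.

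We have $\mathbf E(U_i-U_j)^2=2+2\sqrt3\,a+b$, where $a=\mathbf E(\xi_i-\xi_j)(s_i-s_j)$ and $b=\mathbf E(s_i-s_j)^2$. If $\xi_j$ is independent of $\zeta$, then $\mathbf E[s_j|\zeta]=-\zeta$ and $\mathbf E[\xi_js_j|\zeta]=(1-\zeta^2)/2$. This yields the following values.

| Rule | Pair | $a$ | $b$ | Lower bound on $\mathbf E(U_i-U_j)^2/\Theta$ |
|---|---|---|---|---|
| I | $(1,2)$ | $4/3$ | $4$ | $1$ |
| I | $i\le2<j$ | $11/12$ | $2$ | $0.675$ |
| I | $2<i<j$ | $5/6$ | $5/3$ | $0.616$ |
| II | $1=i<j$ | $31/27$ | $8/3$ | $0.814$ |
| II | $1<i<j$ | $23/27$ | $46/27$ | $0.626$ |

Let $t=1-w_1-w_2$, and let $\Omega$ be the left side of (A.2) divided by $\Theta$.

*Case $t\ge1/3$.* Since $\sum_{1<i<j}w_iw_j\ge t(1-w_1)/2$, rule II gives

$$\Omega\ge(1-w_1)(0.814\,w_1+0.313\,t).$$

Insert $t\ge\max\{1/3,1-2w_1\}$. The resulting bound is concave in $w_1$ on each of $[0,1/3]$ and $[1/3,1/2]$. Its values at $0$, $1/3$ and $1/2$ are $0.313$, $0.2504\ldots$ and $0.2556\ldots$, all above $1/4$.

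*Case $t\le1/3$.* Rule I gives $\Omega\ge w_1w_2+0.675\,t(1-t)+0.308\,t(t-w_2)_+$. With $e=\frac12-w_1\in[0,t/2]$, this reads

$$\Omega-\tfrac14\ge e(t-e)+t(0.175-0.675\,t)+0.308\,t\,(2t-\tfrac12-e)_+.$$

For $t\le1/4$ every term is nonnegative. Otherwise $e(t-e)\ge et/2$ shows that the right side is at least $t(0.021-0.059\,t)\ge0$. This proves (A.2).

Now round each $X_i$ to its cell midpoint. In the cell containing the threshold, give all points the sign that carries more weight. The signs are then a function on $\mathcal X$. The total weight $\omega$ whose sign was changed satisfies

$$\omega^2\le\sum_{i<j}w_iw_j\mathbf 1\{X_i,X_j\text{ share a cell}\},$$

so $\mathbf E\omega\le d^{-1/2}$. The expected variance therefore changes by $O(d^{-1/2})$. ∎

**The code.** Fix $\epsilon>0$. Take $d$ so large that the error term in Lemma A.1 is at most $\epsilon/4$. Divide time into $K$ blocks of length $N=n/K$, discarding fewer than $K$ symbols; $K$ is fixed below. Draw the symbols $x_{mt}$ independently and uniformly from $\mathcal X$, and write $\mu_t^w=\sum_mw_m\delta_{x_{mt}}$.

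For $R>0$ small enough and $M=\lceil e^{nR}\rceil$, the following hold with probability tending to one.

1. Every codeword has energy at most $nS$.
2. In each block, any two codewords agree in a fraction of positions within $1/(4K)$ of $1/d$.
3. In each block, $\frac1N\sum_tH(\mu_t^w)\ge E_0(S)-\epsilon$ for every $w\in\mathcal W$.

The first two follow from Hoeffding's inequality and the union bound, since $\mathbf Ex_{mt}^2<S$.

For the third, let $\hat w$ be the empirical law of $L$ samples from $w$. For any fixed column of symbols, $\mathbf E\|\mu^{\hat w}-\mu^w\|_1\le\sqrt{d/L}$. Since $H$ is Lipschitz, we can fix $L$ so that $\mathbf E|H(\mu^{\hat w})-H(\mu^w)|\le\epsilon/4$ for every column.

There are at most $M^L$ vectors $\hat w$. For small $R$, Hoeffding's inequality and the union bound put all the averages $\frac1N\sum_tH(\mu_t^{\hat w})$ within $\epsilon/4$ of their means. Averaging over $\hat w$ and applying Lemma A.1 gives property 3. Fix a code with the three properties.

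**The channel.** Put $\tau=\epsilon n$ and

$$\Lambda(\mathbf l)=\max_{w\in\mathcal W}\,[\langle w,\mathbf l\rangle-\tau\|w\|_2^2].$$

At the start of a block, let $l_m$ be the log-density of the past outputs under message $m$, and let $w^*$ be the maximizer. At each time $t$ in the block, let $s_t$ attain $H(\mu_t^{w^*})$, and set $g_t=\Gamma s_t(x_t)$. This recursively defines a channel of the form (1).

Let $\mathbf a$ be the increment of $\mathbf l$ over the block. Thus $a_m=\sum_t\ln W_{u_{mt}}(y_t)$, where $u_{mt}=x_{mt}+\Gamma s_t(x_{mt})$ and $|u_{mt}|\le\bar B:=\sqrt{3S}+\Gamma$. With $\bar u_t=\sum_mw_m^*u_{mt}$, completing the square gives

$$e^{\langle w^*,\mathbf a\rangle}=\prod_tW_{\bar u_t}(y_t)\,e^{-H(\mu_t^{w^*})}. \tag{A.3}$$

For $w\in\mathcal W$ let $z=w-w^*$. Then $\sum z_m=0$ and $\|z\|_1\le2$, so property 2 gives

$$\sum_t\|\mu_t^z\|_2^2=\sum_{m,m'}z_mz_{m'}\Big(\#\{t:x_{mt}=x_{m't}\}-\frac Nd\Big)\le N\Big(\|z\|_2^2+\frac1K\Big).$$

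The value $u_{mt}$ depends on $m$ only through $x_{mt}$. Cauchy–Schwarz and the arithmetic–geometric mean inequality therefore give

$$\langle z,\mathbf a\rangle=\sum_{t,m}z_m\big(y_tu_{mt}-\tfrac12u_{mt}^2\big)\le\tau\|z\|_2^2+\epsilon N+\frac{d\bar B^2}{4\epsilon K}\sum_t(|y_t|+\bar B)^2.$$

By strong concavity, $\langle w,\mathbf l\rangle-\tau\|w\|_2^2\le\Lambda(\mathbf l)-\tau\|z\|_2^2$. Hence

$$\Lambda(\mathbf l+\mathbf a)\le\Lambda(\mathbf l)+\langle w^*,\mathbf a\rangle+\epsilon N+\frac{d\bar B^2}{4\epsilon K}\sum_t(|y_t|+\bar B)^2. \tag{A.4}$$

Choose $K$ so that $\int W_u(y)\exp\{d\bar B^2(|y|+\bar B)^2/(4\epsilon K)\}\,dy\le e^\epsilon$ for $|u|\le\bar B$. Integrating over the outputs of the block, (A.3), (A.4) and property 3 give

$$\int e^{\Lambda(\mathbf l+\mathbf a)}\le e^{\Lambda(\mathbf l)}e^{-N(E_0(S)-3\epsilon)}.$$

Since $\Lambda(0)\le0$, the final vector $\mathbf l$ satisfies $\int e^{\Lambda(\mathbf l)}dy^n\le e^{-n(E_0(S)-3\epsilon)}$.

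Putting weight $1/2$ on the two largest coordinates shows that the second largest likelihood is at most $e^{\Lambda(\mathbf l)+\tau/2}$. Under maximum likelihood decoding, $P_e$ is at most the integral of the second largest likelihood. Thus $P_e\le e^{-n(E_0(S)-4\epsilon)}$. ∎

### A.3 Proof of Theorem 3.3

Throughout the estimates below, $0<\rho\le1$, and all constants are uniform in $\rho$. The main step shows that the penalty in Lemma 2.1(b) costs nothing when $\gamma$ is small.

**Lemma A.2.** Let $\eta>0$, let $\ell$ range over a compact subset of $(0,1)$, and put $\lambda=c\ell$. There is $\gamma_0>0$ such that, for each $\gamma\le\gamma_0$, some density $q$ and some law $p$ with finite second moment satisfy

$$\sup_x[\Psi_q(x,\gamma)-\lambda x^2]\le-\ln J(p,\lambda b_\gamma)\le\Phi(\ell)+2\lambda\gamma\big(\sqrt{2s(\ell)/\pi}+\eta\big).$$

*Proof.* Let $\gamma\le1$, and define

$$k(u)=\min_{|g|\le\gamma}[\lambda(u-g)^2-c(\gamma^2-g^2)].$$

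On the interval $\mathcal I=\{|u|<\gamma(1+1/\ell)\}$ we have $k(u)=\frac{c\ell}{1+\ell}u^2-c\gamma^2$. Outside $\mathcal I$ we have $k=\lambda b_\gamma$. Everywhere,

$$\lambda u^2-2\lambda\gamma|u|-c\gamma^2\le k(u)\le\lambda u^2. \tag{A.5}$$

*The optimizer.* By (A.5), the law $\mathcal N(0,s(\ell))$ has $-\ln J(\cdot,k)\ge\Phi(\ell)\ge0$. For any $p$ with this property, (3) with $q_{\ell/2}$ gives

$$\frac\lambda2\int u^2dp\le\Phi(\ell/2)+2\lambda\gamma\int|u|\,dp+c\gamma^2.$$

Dividing by $c$ bounds the second moment uniformly. By tightness and Fatou's lemma, $J(\cdot,k)$ has a minimizer $p$.

Put $q=q_{p,k}$. Up to a constant, $h=\ln(q/\phi)$ is $r$ times a log-Laplace transform, so it is smooth and convex. Differentiating $J$ in the direction of a point mass gives

$$\psi_q(u)-k(u)\le-\ln J(p,k)\quad\text{for all }u. \tag{A.6}$$

By the identity in (3), equality holds $p$-almost everywhere. Lemma 2.1(b) and the definition of $k$ give

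$$\sup_x[\Psi_q(x,\gamma)-\lambda x^2]\le-\ln J(p,k). \tag{A.7}$$

Also, (3) with $q_\ell$ and (A.5) give

$$-\ln J(p,k)-r\ln\int q^{1/r}q_\ell^{\rho/r}\le\Phi(\ell)+2\lambda\gamma\int|u|\,dp+c\gamma^2. \tag{A.8}$$

*The limit $\gamma\to0$.* Consider any sequence along which $\gamma\to0$ and $(\rho,\ell)$ converges, allowing $\rho\to0$. Since $-\ln J(p,k)\ge\Phi(\ell)$, (A.8) shows that

$$-\frac r\rho\ln\int q^{1/r}q_\ell^{\rho/r}=O(\gamma).$$

The left side is the Rényi divergence of order $1/r\ge1/2$. By monotonicity in the order [18], it dominates the squared Hellinger distance. Hence $\|q-q_\ell\|_1\to0$.

Along a subsequence, the convex functions $h$ therefore converge almost everywhere to their Gaussian counterpart. By convexity they converge locally uniformly, and so do their derivatives. We have $|h'(y)|\le K(1+|y|)$ and $W_u^{1/r}q^{\rho/r}\le W_u^{1/2}$. Dominated convergence in (7) now gives

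$$\sup_{u\in\mathcal I}\Big|\frac{\psi_q''(u)}{2c}-\ell\Big|\to0.$$

On $\mathcal I$, however, $k''/(2c)=\ell/(1+\ell)<\ell$. So $\psi_q-k$ is eventually strictly convex on this open interval and cannot attain its maximum there. By the equality case of (A.6), $p(\mathcal I)=0$. Thus $J(p,k)=J(p,\lambda b_\gamma)$.

Next, let $p_*$ be a weak limit of the laws $p$. The functions $f$ converge pointwise, so $q_{p_*,\lambda u^2}=q_\ell$ at the limiting parameters. Uniqueness of Laplace transforms forces $p_*=\mathcal N(0,s(\ell))$. Since second moments are bounded, $\int|u|\,dp-\sqrt{2s(\ell)/\pi}\to0$.

Every sequence has a subsequence with these properties, so they hold uniformly for small $\gamma$. The lemma follows from (A.7) and (A.8). ∎

For $\gamma\ge\gamma_0$, Lemma 2.1(a) gives

$$\Psi_{q_{\ell/2}}(x,\gamma)-\lambda x^2\le\lambda\gamma^2+\Phi(\ell/2)\le\nu\gamma^2, \tag{A.9}$$

provided that $\nu/c$ exceeds a fixed constant.

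**Equality of the bounds.** As a function of $(S,\Gamma^2)$, $F_L(\rho)$ is concave and nondecreasing. By (3) and Minkowski's inequality it is at most $G(\rho,A^2)$. Let $(\lambda,\nu)$ be a supergradient, and put $\Phi^*=F_L(\rho)-\lambda S-\nu\Gamma^2$. Then

$$\int k\,dp-\ln J(p,k)\le\Phi^*+\lambda\int b_\gamma\,dp+\nu\gamma^2 \tag{A.10}$$

for all $\gamma$, $k$ and finitely supported $p$. Taking $p=\delta_0$ and $\gamma=0$ shows that $\Phi^*\ge0$.

Inequality (A.10) extends to laws $p$ with finite second moment and continuous $k$ of at most quadratic growth. To see this, condition $p$ on a large interval and then discretize, using the continuity of $u\mapsto e^{k(u)/r}W_u^{1/r}$ in $L^r$. For $p=\mathcal N(0,v)$ and $k=c\ell(v)u^2$ we obtain

$$G(\rho,v)\le F_L(\rho)+\lambda\big(v-S-2\gamma\sqrt{2v/\pi}+\gamma^2\big)+\nu(\gamma^2-\Gamma^2). \tag{A.11}$$

Now $F_L(\rho)\le G(\rho,A^2)=G(\rho,S)+c\,O(\Gamma)$. Taking $\gamma=0$ and $v=S\pm\sqrt\Gamma$ in (A.11) shows that $\lambda/c=\ell(S)+O(\sqrt\Gamma)$. Taking $v=S$ and $\gamma=\sqrt\Gamma$ shows that $\nu/c\to\infty$ as $\Gamma\to0$.

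For small $\Gamma$, therefore, Lemma A.2 with (A.10) covers $\gamma\le\gamma_0$, and (A.9) covers $\gamma\ge\gamma_0$. In both cases some $q$ satisfies

$$\sup_x[\Psi_q(x,\gamma)-\lambda x^2]\le\Phi^*+\nu\gamma^2.$$

Hence $F_U(\rho)\le F_L(\rho)$ for all $\rho\le1$.

It remains to exclude $\rho>1$. Since $R_1>R_{\rm cr}(S)$, for small $\Gamma$ we have $R_{\rm cr}(A^2)\le R_1$ and

$$G(1,A^2)-R\le\sup_{\rho\le1}[G(\rho,S)-\rho R]$$

at $R=R_1$, and hence at every $R\ge R_1$. The right side is at most $E_L(R)$, by (A.11) with $v=S$ and $\gamma=0$. By (9) and concavity of $G$, the left side bounds $F_U(\rho)-\rho R$ for $\rho\ge1$. Thus $E_U(R)\le E_L(R)$, and Theorem 3.1 gives equality.

**The factor $\sqrt{2/\pi}$.** For small $\Gamma$, (A.11) with $v=A_-^2$ and $\gamma=\Gamma$ gives $G(\rho,A_-^2)\le F_L(\rho)$.

For the other direction, put $\mu=\sqrt{2S/\pi}+\eta$ with $\eta=\epsilon\sqrt S/2$. In $F_U$ choose $\lambda=c\ell(S)$ and $\nu=\lambda\mu/\Gamma$. Lemma A.2, (A.9) and the inequality $2\gamma\le\Gamma+\gamma^2/\Gamma$ give, for small $\Gamma$,

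$$F_U(\rho)\le G(\rho,S)+2\lambda\mu\Gamma\le G(\rho,A_+^2).$$

Finally, $R_{\rm cr}(A_\pm^2)\le R_1$ for small $\Gamma$. Maximizing over $\rho\le1$ completes the proof. ∎

### A.4 Proof of Theorem 3.4

The uniform law on $\pm A$ shows that $F_L(\rho)\ge B(\rho,A)$, and $B$ is concave in $\rho$ [11]. By Theorem 3.1 it suffices to prove $F_U(\rho)\le B(\rho,A)$ for every $\rho>0$. Fix $\rho$ and write $B(a)=B(\rho,a)$.

Let $q^a\propto\phi(y)\cosh^r(ay/r)$. This density is even, and it is unimodal when $a^2\le r$. Put $m(a)=\mathbf E_{q^a}\tanh^2(aY/r)$. The function $m$ is increasing, because the integrand increases in $a$ and $|Y|$, and the family $q^a$ has monotone likelihood ratio in $|y|$.

For $q=q^a$ we have $T_a=q^a\,[1+\tanh(ay/r)]$. Direct calculation and (6) give

$$\psi_{q^a}(a)=B(a),\qquad \psi_{q^a}'(a)=B'(a)=a-\mathbf E_{q^a}[Y\tanh(aY/r)]=2ca\,[1-m(a)].$$

Since $\tanh^2z\le z\tanh z$ and $B'(a)\ge0$, it follows that $m(a)\le a^2/r$.

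Put $\delta=\Gamma/A$ and $\bar m=m(A)$. The hypothesis gives $\bar m\le\delta$ and $r\bar m\le1/6$. Choose

$$\kappa=c(1-\bar m),\qquad \lambda=\frac\kappa{1-\delta}\ge c,\qquad \nu=\frac\kappa\delta .$$

Then $\lambda S+\nu\Gamma^2=\kappa A^2$, and $\kappa(x+\gamma)^2\le\lambda x^2+\nu\gamma^2$ for all $x,\gamma$. Since $m$ is increasing, $B(a)-\kappa a^2$ is maximal at $a=A$. Call this maximum $\Phi^*$; it is nonnegative. For each $\gamma$ we need a $q$ with

$$\Psi_q(x,\gamma)-\lambda x^2-\nu\gamma^2\le\Phi^*\quad\text{for all }x. \tag{A.12}$$

*Case $\gamma\le\delta\sqrt r$.* The function $a-B'(a)/(2\lambda)$ vanishes at $a=0$ and is at least $\delta\sqrt r$ at $a=\sqrt r$. Choose $a\le\sqrt r$ at which it equals $\gamma$.

The function $u\mapsto\psi_{q^a}(u)-\lambda(u-\gamma)^2$ is stationary at $u=a$, and it is concave by (7). By Lemma 2.1(a), the left side of (A.12) with $q=q^a$ is at most

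$$B(a)-\lambda(a-\gamma)^2-\nu\gamma^2\le B(a)-\kappa a^2\le\Phi^*.$$

*Case $\gamma>\delta\sqrt r$.* Take $q=q_\ell$ with $\ell=(1-\bar m)/(1+\bar m)$. By Cauchy–Schwarz,

$$c\ell(|x|+\gamma)^2\le\lambda x^2+\frac{\kappa\gamma^2}{\delta+\bar m}.$$

By (4), $\Phi(\ell)\le cr^2(1-\ell)^2/(2\ell)$. Lemma 2.1(a) then bounds the left side of (A.12) by

$$\frac{2cr^2\bar m^2}{1-\bar m^2}-\frac{\kappa\gamma^2\bar m}{\delta(\delta+\bar m)}\le\frac{cr\bar m}2\Big[\frac{4r\bar m}{1-\bar m^2}-(1-\bar m)\Big].$$

The bracket is at most $24/35-5/6<0$. This proves (A.12), and hence $F_U(\rho)\le\Phi^*+\kappa A^2=B(\rho,A)$. ∎
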